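\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semi-infinite $q$-bosons at arbitrary coupling]
{The semi-infinite $q$-boson system at arbitrary coupling:\\ bound states, completeness and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We diagonalize the semi-infinite $q$-boson system, with two- or four-parameter boundary interaction, for all couplings at which its inner product is positive. This includes the attractive regime $q>1$ and arbitrarily strong boundary potentials. The Plancherel measure is given by a product formula. It is supported on moving strings combined with boundary bound states, and the latter are classified by an interlacing condition. We deduce that there is no singular continuous spectrum, that the multichannel scattering is asymptotically complete, and that the scattering matrix preserves the channels and factorizes.
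\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The $q$-boson system \cite{BIK} is an integrable lattice gas, repulsive for $|q|<1$ and attractive for $q>1$. Van Diejen and Emsiz placed it on the semi-infinite lattice, with a boundary interaction depending first on two parameters \cite{DE1} and then on four \cite{DE2}. They diagonalized it by hyperoctahedral Hall-Littlewood polynomials \cite{M2,V} and computed its scattering matrix, for repulsive coupling and boundary parameters $r_\nu\in(-1,1)$. In that regime the particles bind neither to each other nor to the boundary.

Here both restrictions are removed. We assume only that the inner product is positive, which is needed to have a Hilbert space at all. For the $n$-particle system of \cite{DE1} this allows every $q>-1$ for which the model is defined, every real boundary potential $a$, and every $c$ with $cq^m<1$ for $0\le m<n$. Theorem \ref{diag:thm} gives the explicit spectral decomposition on this whole range, thresholds included, and likewise for the four-parameter model. Theorem \ref{scat:thm} gives the scattering theory. Both rest on an analytic continuation of the known orthogonality relations, first across $|q|=1$ and then in the boundary parameters, which is carried out in the appendices.

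Several earlier results are close to ours. For $0<q<1$, additional components of the orthogonality measure occur in Macdonald's exceptional case \cite[Ch.~V]{M1} and in Stokman's partly discrete measures for the Koornwinder polynomials \cite{St}. Completeness of strings without a boundary is established in \cite{HO,BCPS}, and continuation from repulsive to attractive coupling was used for this purpose in \cite{PS}. When $q>0$ and $c<0$, the two-parameter model is governed by an affine Hecke algebra with positive parameters. In that subrange its diagonalization could in principle be extracted from Opdam's Plancherel theorem \cite{O}, the classification of the relevant discrete series by Ciubotaru and Kato \cite{CK}, and the formal degrees in \cite{CKK}. Our proof is independent of this theory and is not confined to its range. For the attractive Bose gas on the continuous half-line, which we do not treat, a string expansion was conjectured in \cite{BBC}, and boundary strings were derived from the Bethe equations in \cite{DKLT}. The idea of writing string densities as Schur pfaffians comes from that literature \cite{BBC,KL,DKLT}.

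\section{The $n$-particle hamiltonian and its eigenfunctions}\label{sec2}
Let $\Lambda_n$ be the set of integer vectors $\lambda$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$, and let $m_l=m_l(\lambda)$ be the number of parts equal to $l$. As in \cite{DE1}, $q$ is real and $|q|\neq0,1$. We write $[m]=(1-q^m)/(1-q)$, $[m]!=[1]\cdots[m]$ and $(x;q)_m=\prod_{0\le l<m}(1-xq^l)$. The boundary interaction is encoded in a polynomial with real coefficients,
\[
b(x)=1-b_1x+b_2x^2-b_3x^3+b_4x^4=\prod_{\nu=1}^4(1-r_\nu x).
\]
We call the $r_\nu$ the \emph{roots}. They may be zero, repeated or nonreal. Put
\begin{equation}\label{N}
\mathcal N(\lambda):=\frac{(b_4q^{2m_0};q)_{m_1}\prod_{\nu<\nu'}(r_\nu r_{\nu'};q)_{m_0}}{(b_4q^{m_0-1};q)_{m_0}}\prod_{l\ge0}[m_l]! .
\end{equation}
With $e_1,\dots,e_n$ the unit vectors, the hamiltonian of \cite{DE2} acts by
\begin{align}\label{H}
(Hf)(\lambda)=V(\lambda)f(\lambda)&+\sum_{j:\,\lambda+e_j\in\Lambda_n}[m_{\lambda_j+1}+1]\frac{\mathcal N(\lambda)}{\mathcal N(\lambda+e_j)}f(\lambda+e_j)\\
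&+\sum_{j:\,\lambda-e_j\in\Lambda_n}[m_{\lambda_j}]f(\lambda-e_j).\nonumber
\end{align}
Its boundary potential, written symmetrically in the roots, is the rational function
\begin{align*}
V(\lambda)={}&[m_0]\frac{(b_1-b_3q^{m_0-1})(1-b_4q^{2m_0+m_1-1})}{(1-b_4q^{2m_0-2})(1-b_4q^{2m_0-1})}\\
&+[m_1]\,q^{2m_0}\frac{(b_3-b_1b_4q^{m_0})(1-b_4q^{m_0-1})}{(1-b_4q^{2m_0-1})(1-b_4q^{2m_0})}.
\end{align*}
For $b(x)=1-ax+cx^2$ one has $V=a[m_0]$ and $\mathcal N=(c;q)_{m_0}\prod_l[m_l]!$, and $H$ is the hamiltonian of \cite[Prop.~3.1]{DE1}.

Up to a constant, $\mathcal N^{-1}$ is the only weight for which $H$ is symmetric, and $\mathcal N(\lambda)=1$ when the parts are distinct and at least $2$. The largest possible parameter domain is therefore
\[
\mathcal D_n:=\{b\mid \mathcal N(\lambda)\ \text{is defined and positive for all}\ \lambda\in\Lambda_n\}.
\]
These are finitely many conditions, so $\mathcal D_n$ is open. Adding a large part to $\lambda$ shows that $\mathcal D_n\subset\mathcal D_{n-1}$. For $n\geq2$ positivity forces $q>-1$, and for $n=1$ nothing depends on $q$, so we assume $q>-1$ throughout. For $b\in\mathcal D_n$, the operator $H$ is bounded and self-adjoint in the space $\ell^2(\Lambda_n,\mathcal N^{-1})$ with norm $\|f\|^2=\sum_\lambda|f(\lambda)|^2/\mathcal N(\lambda)$.

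Let $W$ be the group that permutes and inverts the variables $x_1,\dots,x_n$. Define
\begin{equation}\label{phi}
\phi_x(\lambda):=\frac{\prod_{\nu<\nu'}(r_\nu r_{\nu'};q)_{m_0}}{(b_4q^{m_0-1};q)_{m_0}(-1;q)_{m_0}}\sum_{w\in W}C_\lambda(wx)\,(wx)^\lambda ,
\end{equation}
where
\[
C_\lambda(x):=\prod_{j:\,\lambda_j>0}\frac{b(1/x_j)}{1-x_j^{-2}}\prod_{j<k}c(x_j,x_k),\qquad
c(x,y):=\frac{(1-qy/x)(1-q/(xy))}{(1-y/x)(1-1/(xy))}.
\]
We write $C$ for $C_\lambda$ when $\lambda_n>0$. The sum in \eqref{phi} is a $W$-invariant Laurent polynomial in $x$ that depends polynomially on $q$ and $b$. Integrals over the torus $\mathbb T^n$ refer to normalized Haar measure.

\begin{proposition}[Hall-Littlewood eigenfunctions {\cite{V}, \cite[\S\S2--3]{DE2}}]\label{known:prp}
Let $0<q<1$ and $r_\nu\in(-1,1)\setminus\{0\}$. Then:
\begin{enumerate}
\item[(i)] $\phi_x(\lambda)/\mathcal N(\lambda)$ is the orbit sum of $x^\lambda$ plus a combination of orbit sums that are lower in the dominance order;
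\item[(ii)] $H\phi_x=E(x)\phi_x$, with $E(x):=\sum_j(x_j+x_j^{-1})$;
\item[(iii)] $\displaystyle\frac1{2^nn!}\int_{\mathbb T^n}\frac{\phi_x(\lambda)\phi_x(\mu)}{C(x)C(x^{-1})}=\delta_{\lambda\mu}\,\mathcal N(\lambda)$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are rational identities in the parameters, so they hold for all our $q$ and all $b\in\mathcal D_n$. Part (iii) has to be replaced.

\section{Strings and boundary states}\label{sec3}
We introduce a number $t$, a sign $\varepsilon$ and a set of lengths $\mathcal L$ by
\[
(t,\varepsilon,\mathcal L):=\begin{cases}(q^{1/2},\,-1,\,\{1\})&\text{if } |q|<1,\\ (q^{-1/2},\,1,\,\{1,2,3,\dots\})&\text{if } q>1,\end{cases}
\qquad p:=t^2 .
\]
Thus $|t|<1$. We take $t>0$ if $q>0$, while $t$ is imaginary if $q<0$.

The \emph{string} of length $k$ and centre $z$ is
\[
\sigma_k(z):=(t^{k-1}z,\,t^{k-3}z,\dots,t^{1-k}z),
\]
and its \emph{ends} are $(u,v):=(t^kz,\,t^k/z)$. The following telescoping property will be used repeatedly: the $2k$ numbers $tx^{\pm1}$, $x\in\sigma_k(z)$, consist of the two ends and $k-1$ mutually inverse pairs. The weight of the string is
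\begin{equation}\label{w}
w_k(z):=(t-t^{-1})^k\,\frac{\prod_{|m|<k}(t^mz-t^{-m}z^{-1})}{\prod_{x\in\sigma_k(z)}b(x)b(1/x)}=-w_k(1/z).
\end{equation}
Strings interact through their ends, by way of Schur's pfaffian \cite[Prop.~2.3]{Ste}:
\begin{equation}\label{S}
S(u_1,\dots,u_{2m}):=\prod_{i<j}K(u_i,u_j)=\operatorname{Pf}\,[K(u_i,u_j)],\qquad K(u,v):=\frac{u-v}{1-uv}.
\end{equation}
One checks directly that $K(1/u,v)=K(u,1/v)=1/K(u,v)$ and that
\begin{equation}\label{cross}
\prod_{\pm,\pm}K(tx^{\pm1},ty^{\pm1})=\frac{q^2}{c(x,y)c(1/x,y)},\qquad
w_1(x)K(tx,t/x)=\frac{(1-x^2)(1-x^{-2})}{b(x)b(1/x)} .
\end{equation}

A \emph{hook} is a triple $h=(\nu,i,j)$ with $i,j\ge0$ and $r:=r_\nu\ne0$. We identify it with the string $(rp^i,\dots,r,\dots,rp^{-j})$. Its length, centre and ends are
\[
k_h=i+j+1,\qquad z_h=rt^{i-j},\qquad u_h=rt^{2i+1},\qquad v_h=t^{2j+1}/r .
\]
For generic roots, the residue of $w_k(z)/z$ at $z_h$, with $k=k_h$, is
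\begin{equation}\label{omega}
\omega_h:=-\frac{(t-t^{-1})^k\,z_h^{1-2k}\,(r^2p^{i+1};p)_i\,(r^2p^{-2j};p)_j}{(p^{-i};p)_i\,(p;p)_j\prod_{\nu'\ne\nu}(r_{\nu'}rp^{-j};p)_k\,(r_{\nu'}r^{-1}p^{-i};p)_k}.
\end{equation}
We call $h$ \emph{admissible} if
\begin{equation}\label{adm}
\begin{cases}
j=0\ \text{ and }\ |rq^i|>1&\text{when } |q|<1,\\
|r|^2>q^{i-j},\ \text{ and also }\ |r|^2<q^{i+1}\ \text{ if } i\geq 1&\text{when } q>1 .
\end{cases}
\end{equation}
A \emph{boundary state} $\beta$ is a finite, possibly empty, set of admissible hooks such that for each $\nu$ the hooks with index $\nu$ can be arranged in an interlacing chain
\begin{equation}\label{chain}
|u_{h_1}|>|v_{h_1}|>|u_{h_2}|>|v_{h_2}|>\dots>|u_{h_d}|>|v_{h_d}| .
\end{equation}
For $|q|<1$ this means at most one hook for each $\nu$. Since $|u_{h_1}v_{h_1}|\leq|p|$, any two ends in the same chain have a product of modulus at most $|p|$. We write $|\beta|$ for the total length of the hooks and $x_\beta$ for the list of their entries.

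An $n$-particle \emph{channel} $\alpha=(\beta;k_1,\dots,k_\ell)$ consists of a boundary state and $\ell\geq0$ lengths $k_1\ge\dots\ge k_\ell$ from $\mathcal L$, with $|\beta|+\sum_ak_a=n$. There are finitely many channels. To each we attach
\begin{align}
A_\alpha&:=\{\xi\in(0,\pi)^\ell\mid \xi_a>\xi_{a+1}\ \text{whenever}\ k_a=k_{a+1}\},\qquad z_a:=e^{\mathrm i\xi_a},\nonumber\\
x_\alpha(\xi)&:=(\sigma_{k_1}(z_1),\dots,\sigma_{k_\ell}(z_\ell),x_\beta),\qquad \phi_{\alpha,\xi}:=\phi_{x_\alpha(\xi)},\nonumber\\
\Delta_\alpha(\xi)&:=q^{-n(n-1)}\,S(U)\prod_{h=(\nu,i,j)\in\beta}\varepsilon^{i}\omega_h\prod_{a=1}^\ell w_{k_a}(z_a).\label{Delta}
\end{align}
Here $U$ lists the pairs of ends $(u,v)$ of the $\ell$ strings and of the hooks, in any order of the pairs. The energy in the channel is
\[
E_\alpha(\xi):=E(x_\alpha(\xi))=E(x_\beta)+2\sum_a\eta_{k_a}\cos\xi_a,\qquad \eta_k:=t^{k-1}+t^{k-3}+\dots+t^{1-k}.
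\]
If $\ell=0$, then $A_\alpha$ is a point of mass one and we write $\Delta_\beta$ for $\Delta_\alpha$. For $\alpha=(\emptyset;1,\dots,1)$, Eq.~\eqref{cross} gives $\Delta_\alpha=|C|^{-2}$, which is the density in \cite{DE1,DE2}.

\section{Diagonalization}\label{sec4}
The $W$-invariant Laurent polynomials are the polynomials in $y(x)\in\mathbb C^n$, the vector of elementary symmetric functions of the numbers $x_j+x_j^{-1}$. The following proposition is proved in Appendices \ref{appA} and \ref{appB}.

\begin{proposition}[Orthogonality]\label{orth:prp}
Let $b\in\mathcal D_n$. Every hook that occurs in an $n$-particle channel has a real root, and every $\Delta_\alpha$ is well defined, bounded and almost everywhere positive. The map $(\alpha,\xi)\mapsto y(x_\alpha(\xi))$ sends $\bigsqcup_\alpha A_\alpha$ injectively into a bounded subset of $\mathbb R^n$. Moreover,
\begin{equation}\label{orth}
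\sum_\alpha\frac1{(2\pi)^\ell}\int_{A_\alpha}\phi_{\alpha,\xi}(\lambda)\phi_{\alpha,\xi}(\mu)\Delta_\alpha(\xi)\,d\xi=\delta_{\lambda\mu}\,\mathcal N(\lambda)\qquad(\lambda,\mu\in\Lambda_n).
\end{equation}
\end{proposition}

\begin{theorem}[Diagonalization]\label{diag:thm}
Let $q>-1$, $q\neq0,1$, and $b\in\mathcal D_n$. The transform
\[
(\boldsymbol Ff)_\alpha(\xi):=\sum_{\lambda\in\Lambda_n}f(\lambda)\,\phi_{\alpha,\xi}(\lambda)\,\mathcal N(\lambda)^{-1}
\]
extends from finitely supported $f$ to a unitary operator
\[
\boldsymbol F:\ell^2(\Lambda_n,\mathcal N^{-1})\longrightarrow\bigoplus_\alpha L^2\bigl(A_\alpha,(2\pi)^{-\ell}\Delta_\alpha\,d\xi\bigr),
\]
with inverse
\[
(\boldsymbol F^{-1}\hat f)(\lambda)=\sum_\alpha\frac1{(2\pi)^\ell}\int_{A_\alpha}\hat f_\alpha(\xi)\,\phi_{\alpha,\xi}(\lambda)\,\Delta_\alpha(\xi)\,d\xi .
\]
On the summand $\alpha$, the operator $\boldsymbol FH\boldsymbol F^{-1}$ is multiplication by $E_\alpha(\xi)$.
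\end{theorem}

\begin{proof}
The kernel is real, since it is a real polynomial evaluated at a real point $y$. By \eqref{orth}, $\boldsymbol F$ is an isometry. By Proposition \ref{orth:prp}, the target is the $L^2$ space of a finite, compactly supported measure on $\mathbb R^n$. By Proposition \ref{known:prp}(i), the range contains all polynomials in $y$, and these are dense. So $\boldsymbol F$ is unitary, and the stated inverse is its adjoint. The last assertion follows from Proposition \ref{known:prp}(ii) and the symmetry of $H$.
\end{proof}

\begin{corollary}[Spectrum]\label{spec:cor}
For $b\in\mathcal D_n$, $H$ has no singular continuous spectrum. The functions $\phi_{x_\beta}$ with $|\beta|=n$ form an orthogonal basis of the pure point subspace, and $\|\phi_{x_\beta}\|^2=1/\Delta_\beta$. The absolutely continuous spectrum is
\[
\bigcup_{|\beta|<n}\bigl[E(x_\beta)-2R_{n-|\beta|},\ E(x_\beta)+2R_{n-|\beta|}\bigr],
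\]
where $R_m=m$ if $|q|<1$ and $R_m=\eta_m$ if $q>1$. The spectrum is purely absolutely continuous if and only if
\[
\begin{cases}
n>\#\{(\nu,i)\mid i\ge0,\ |r_\nu q^i|>1\}&\text{when }|q|<1,\\
\max_\nu|r_\nu|^2\le q^{1-n}&\text{when }q>1.
\end{cases}
\]
\end{corollary}

\begin{proof}
For $\ell\ge1$ the gradient of $E_\alpha$ does not vanish on $A_\alpha$, and for $q>1$ one has $\eta_k+\eta_{k'}\le\eta_{k+k'}$. This proves everything except the criterion, which says that no boundary state has $|\beta|=n$. For $|q|<1$ it is immediate from \eqref{adm}. For $q>1$, an admissible hook of length at most $n$ forces $|r_\nu|^2>q^{1-n}$, and then $(\nu,0,n-1)$ is admissible.
\end{proof}

\begin{remark}
Let $n=2$, $q>1$ and $b(x)=1-rx$. There is a bound state at $x_\beta=(r,qr)$ when $r^2>1/q$, and another at $x_\beta=(r/q,r)$ when $q<r^2<q^2$. Their masses $\Delta_\beta$ are respectively
\[
\frac{(qr^2-1)(q^2r^2-1)}{q^3(1+q)r^4}\qquad\text{and}\qquad\frac{(r^2-q)(q^2-r^2)}{q^3(1+q)r^4}.
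\]
A single particle binds only when $r^2>1$. So a boundary that is too weak to hold one particle may hold two, and strengthening the boundary may destroy a bound state.
\end{remark}

\section{Factorized scattering}\label{sec5}
Fix $b\in\mathcal D_n$ and a channel $\alpha$ with $\ell\ge1$. String $a$ has speed $\mathsf v_a(\xi):=2k_a^{-1}\eta_{k_a}\sin\xi_a$. For almost every $\xi$ the speeds are distinct, and in this section we renumber the strings so that $\mathsf v_1>\dots>\mathsf v_\ell$. Cut $\lambda\in\Lambda_n$ into consecutive blocks $\lambda^{(1)},\dots,\lambda^{(\ell)},\lambda^{(0)}$ of sizes $k_1,\dots,k_\ell,|\beta|$. Freely moving clusters, together with a normalized bound state at the boundary, are described by
\[
\Psi^\pm_\xi(\lambda):=\Delta_\beta^{1/2}\phi_{x_\beta}(\lambda^{(0)})\prod_{a=1}^\ell\Bigl(\frac{k_a}{\gamma_{k_a}}\Bigr)^{1/2}\sigma_{k_a}(z_a^{\pm1})^{\lambda^{(a)}},\qquad
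\gamma_k:=\sum_{\substack{\mu\in\Lambda_k\\ \mu_k=0}}\frac{\sigma_k(1)^{2\mu}}{\prod_l[m_l(\mu)]!}.
\]
Here $\Delta_\beta$ refers to the $|\beta|$-particle system. The series converges because $|\sigma_k(1)^\mu|\le|t|^{\mu_1-\mu_k}$.

Put $c_{k,k'}(z):=\prod_{x\in\sigma_k(z)}\prod_{x'\in\sigma_{k'}(1)}(1-qx'/x)/(1-x'/x)$. The factors of $C(x_\alpha(\xi))$ that involve a moving string have the product
\begin{align*}
c_\alpha(z):={}&\prod_{a<a'}c_{k_a,k_{a'}}(z_a/z_{a'})\,c_{k_a,k_{a'}}(z_az_{a'})\\
&\times\prod_a\Bigl(C(\sigma_{k_a}(z_a))\prod_{h\in\beta}c_{k_a,k_h}(z_a/z_h)\,c_{k_a,k_h}(z_az_h)\Bigr),
\end{align*}
and $c_\alpha(z^{-1})=\overline{c_\alpha(z)}$. We set
\begin{equation}\label{Smat}
\hat{\mathcal S}_\alpha(\xi):=c_\alpha(z)/c_\alpha(z^{-1}),\qquad \hat{\mathcal S}_\alpha(\xi)^{1/2}:=c_\alpha(z)/|c_\alpha(z)| .
\end{equation}
This is a product of two-cluster phases and one-cluster reflection phases.

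\begin{theorem}[Asymptotic completeness and scattering matrix]\label{scat:thm}
For $\hat f\in L^2(A_\alpha,(2\pi)^{-\ell}d\xi)$ let
\[
f:=\frac1{(2\pi)^{\ell}}\int_{A_\alpha}\hat f\,\Delta_\alpha^{1/2}\phi_{\alpha,\xi}\,d\xi,\qquad
g^\pm_\tau:=\frac1{(2\pi)^{\ell}}\int_{A_\alpha}e^{\mathrm i\tau E_\alpha}\hat f\,\hat{\mathcal S}_\alpha^{\pm1/2}\,\Psi^\pm_\xi\,d\xi .
\]
Then $\|e^{\mathrm i\tau H}f-g_\tau^\pm\|\to0$ as $\tau\to\pm\infty$. Hence every state orthogonal to the bound states is asymptotically a sum of free cluster packets. The scattering operator preserves each channel and acts there as multiplication by $\hat{\mathcal S}_\alpha$.
\end{theorem}

\begin{proof}
The last two statements follow from the first and Theorem \ref{diag:thm}. For the first we combine stationary phase, as in \cite{R,D}, with conservation of the norm.

\emph{Step 1: free packets.} Write $\lambda=(\theta,y)$, where $y_a$ is the last part of $\lambda^{(a)}$, and the shape $\theta$ records $\lambda^{(0)}$ and the other blocks up to translation. For fixed $\theta$ and $y$ deep inside the cone $y_1\geq\dots\geq y_\ell\geq0$, the weight $\mathcal N(\lambda)$ has the constant value
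\[
\mathcal N_\theta:=\mathcal N(\lambda^{(0)})\prod_{a\geq 1}\prod_l[m_l(\lambda^{(a)})]! .
\]
Suppose that $\hat f$ is supported in a box with sides less than $2\pi/n$, and that the order of the speeds is constant on its support. Parseval's formula gives
\[
\mathcal N_\theta^{-1}\sum_{y\in\mathbb Z^\ell}|g^\pm_\tau(\theta,y)|^2=\pi(\theta)\,\|\hat f\|^2 ,
\]
where $\pi$ is a probability distribution on the shapes, by Corollary \ref{spec:cor} and the definition of $\gamma_k$. As $\mathcal N$ takes finitely many values, the maps $\hat f\mapsto g^\pm_\tau$ are bounded uniformly in $\tau$.

It therefore suffices to treat smooth $\hat f$ supported in a small neighbourhood of a point $\xi^0$, where $\xi^0$ ranges over a set of full measure. We assume that the $\xi^0_a$ are distinct, that $\Delta_\alpha$ and $c_\alpha$ are regular and nonzero at $\xi^0$, and that the speeds $\mathsf v_a(\xi^0)$ are linearly independent over $\mathbb Q$. For small $\delta>0$ put
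\[
Y_\tau:=\bigl\{y\in\mathbb Z^\ell:\ \bigl|y_a-|\tau|\mathsf v_a(\xi^0)\bigr|<\delta|\tau|\ \text{for all}\ a\bigr\}.
\]
If the neighbourhood is small enough, integration by parts shows that $g^\pm_\tau(\theta,\cdot)$ concentrates in $\ell^2$ on $Y_\tau$ as $\tau\to\pm\infty$, and on $-Y_\tau$ as $\tau\to\mp\infty$.

\emph{Step 2: normalization.} We claim that
\begin{equation}\label{normal}
\Delta_\alpha\,|c_\alpha|^2=\Delta_\beta\prod_a k_a/\gamma_{k_a}.
\end{equation}
By telescoping and \eqref{cross}, the factors that couple a moving string to another string or to a hook cancel on the left. So it suffices to treat $\alpha=(\emptyset;k)$. The case $k=1$ is \eqref{cross}. Let $k>1$, so that $q>1$.

The coefficient $C_\lambda(x)$ vanishes if $x_i=qx_j$ or $x_ix_j=q$ for some $i<j$. The surviving points of the orbit of $\sigma_k(z)$ are therefore shuffles of an initial segment of $\sigma_k(z)$ with an initial segment of $\sigma_k(1/z)$. Their partial products have moduli $t^{m(k-m)+m'(k-m')}$, where $m$ and $m'$ count the entries taken from the two segments. Hence, locally uniformly in $\xi$,
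\[
\phi_{\alpha,\xi}(\lambda)=c_\alpha(z)\sigma_k(z)^\lambda+c_\alpha(1/z)\sigma_k(1/z)^\lambda+O(t^{\lambda_1}).
\]
Insert this into $e^{\mathrm i\tau H}f$ and let $\tau\to+\infty$. The remainder contributes $o(1)$ in norm, by the Riemann-Lebesgue lemma and dominated convergence. By Step 1 the second term also contributes $o(1)$, while the squared norm of the first tends to $(\gamma_k/k)\|\hat f\Delta_\alpha^{1/2}c_\alpha\|^2$. Since $\|e^{\mathrm i\tau H}f\|=\|\hat f\|$, Eq.~\eqref{normal} follows.

\emph{Step 3: comparison on $Y_\tau$.} Fix $\theta$. For $y$ deep in the cone, Eq.~\eqref{phi} gives a finite expansion
\begin{equation}\label{exppol}
\phi_{\alpha,\xi}(\theta,y)=\sum_{\rho,M}P_{\rho,M}(y;\xi)\,\rho^y\,e^{\mathrm i\langle y,M\xi\rangle}.
\end{equation}
Here $\rho\in(\mathbb R\setminus\{0\})^\ell$, and $P_{\rho,M}$ is polynomial in $y$ and analytic near $\xi^0$. The integer $M_{aa'}$ is the signed number of entries of string $a'$ placed in block $a$. (If denominators in \eqref{phi} vanish at $x_\beta$, displace $x_\beta$ along a generic curve and take the constant term in the Laurent expansion of each summand.)

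By \eqref{orth}, $\sum_\lambda(1+\lambda_1)^{-n-1}|\phi_{\alpha,\xi}(\lambda)|^2$ is finite for almost every $\xi$, so \eqref{exppol} grows at most polynomially. For almost every $\xi$ its exponentials are distinct, and each can be isolated by a difference operator in $y$. Consequently $P_{\rho,M}$ vanishes identically unless $\rho^y$ is bounded on the cone.

Let $\tau\to\pm\infty$ and $y\in Y_\tau$. The derivative of the phase $\tau E_\alpha+\langle y,M\xi\rangle$ with respect to $\xi_{a'}$ is
\[
|\tau|\Bigl(\sum_a\mathsf v_a(\xi^0)M_{aa'}\mp k_{a'}\mathsf v_{a'}(\xi^0)+O(\delta)\Bigr).
\]
Only finitely many $M$ can occur. By rational independence we may thus choose $\delta$, independently of $\theta$, so that the phase is nonstationary unless $M=\pm\operatorname{diag}(k_1,\dots,k_\ell)$. All other terms contribute $O(|\tau|^{-\infty})$ to $e^{\mathrm i\tau H}f$, uniformly on $Y_\tau$.

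In the remaining terms, block $a$ consists of the entries of $\sigma_{k_a}(z_a^{\pm1})$, and only their given order has a nonzero coefficient. Since $c(x,x')=c(x,1/x')$, these terms add up to
\[
c_\alpha(z^{\pm1})\,\phi_{x_\beta}(\lambda^{(0)})\prod_a\sigma_{k_a}(z_a^{\pm1})^{\lambda^{(a)}}=\Delta_\alpha^{-1/2}\,\hat{\mathcal S}_\alpha^{\pm1/2}\,\Psi_\xi^\pm(\lambda),
\]
by \eqref{normal}. So for every finite set $\Theta$ of shapes, $e^{\mathrm i\tau H}f-g^\pm_\tau$ tends to zero in norm on $\Theta\times Y_\tau$.

\emph{Step 4: the complement.} On $\Theta\times Y_\tau$ both squared norms tend to $\pi(\Theta)\|\hat f\|^2$. On the complement both are at most a fixed multiple of $(1-\pi(\Theta))\|\hat f\|^2+o(1)$. For $g_\tau^\pm$ this is Step 1, and for $e^{\mathrm i\tau H}f$ it is conservation of the norm. Letting $\Theta$ exhaust the shapes completes the proof.
\end{proof}

\appendix

\section{Orthogonality for generic parameters}\label{appA}
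In this appendix $b$ may have complex coefficients. We call $(r_1,\dots,r_4)\in(\mathbb C\setminus\{0\})^4$ \emph{generic} if $|r_\nu|\notin|t|^{\mathbb Z}$ and $r_\nu r_{\nu'}^{\pm1}\notin p^{\mathbb Z}$ for all $\nu\ne\nu'$.

\begin{proposition}\label{generic:prp}
Eq.~\eqref{orth} holds at every generic point at which $\mathcal N$ is defined.
\end{proposition}

For a $W$-invariant Laurent polynomial $F$ and hooks $h_1,\dots,h_d$, put
\begin{equation}\label{T}
T(h_1,\dots,h_d):=\omega_{h_1}\cdots\omega_{h_d}\sum_{\ell\ge0}\frac1{2^\ell\ell!}\sum_{k\in\mathcal L^\ell}\int_{\mathbb T^\ell}F(x)\,S(U)\prod_aw_{k_a}(z_a).
\end{equation}
The inner sum is restricted to total length $n$, hooks included, and $x$ and $U$ list the entries and ends of all strings and hooks. For $d=0$ we denote this expression by $T_n(F)$. The integrand is invariant under $z_a\mapsto1/z_a$ and under permutations of the strings. Hence the functional
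\begin{equation}\label{I}
\mathcal I(F):=\sum_\alpha\frac1{(2\pi)^\ell}\int_{A_\alpha}F(x_\alpha)\Delta_\alpha\,d\xi
\end{equation}
equals $q^{-n(n-1)}\sum_\beta T(\beta)\prod_{(\nu,i,j)\in\beta}\varepsilon^i$. When all $r_\nu$ are small, no hook of length at most $n$ is admissible, so $\mathcal I(F)=q^{-n(n-1)}T_n(F)$.

\subsection{Continuation across $|q|=1$}
Let $q=s^2$ with $s$ complex and $|s|\ne0,1$. We take $t=s$ and $\mathcal L=\{1\}$ if $|s|<1$, and $t=1/s$ and $\mathcal L=\{1,2,\dots\}$ if $|s|>1$. We claim that \emph{each Taylor coefficient of $T_n(F)$ at $r_1=\dots=r_4=0$ is given by one and the same rational function of $s$ on both sides of the unit circle.}

The products $F=\prod_jf(x_j)$ with $f(x)=f(1/x)$ span the invariants, so we take $F$ of this form. We work with formal power series in the $r_\nu$ and a variable $X$. Set
\begin{gather*}
G(x):=Xf(x)\frac{(s-s^{-1})(x-x^{-1})}{b(x)b(1/x)},\\
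G_k(z):=\prod_{i=1}^kG(s^{k+1-2i}z)\prod_{i=1}^{k-1}\bigl(s^{2i-k}z^{-1}-s^{k-2i}z\bigr)=-G_k(1/z).
\end{gather*}
All coefficients of these series are Laurent polynomials. In both regimes,
\begin{equation}\label{gen}
\sum_nX^nT_n(F)=\sum_\ell\frac1{2^\ell\ell!}\sum_{k\in\mathcal L^\ell}\int_{\mathbb T^\ell}S(u_1,v_1,\dots,u_\ell,v_\ell)\prod_aG_{k_a}(z_a),
\end{equation}
where now $(u_a,v_a)=(s^{k_a}z_a,s^{k_a}/z_a)$. For $|s|>1$ this follows by substituting $z_a\mapsto1/z_a$ in \eqref{T} and then inverting all ends, which leaves $S$ unchanged.

Expand the pfaffian \eqref{S} over pairings. Together with the pairs $(u_a,v_a)$, each pairing decomposes into cycles. On $\ell$ given pairs there are $2^{\ell-1}(\ell-1)!$ pairings that form a single cycle. By the antisymmetry of $G_k$, each of them contributes $-J_\ell$, where
\[
J_\ell:=\sum_{k\in\mathcal L^\ell}\int_{\mathbb T^\ell}\prod_{a\in\mathbb Z/\ell}G_{k_a}(z_a)K(v_a,u_{a+1}).
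\]
By the exponential formula, \eqref{gen} equals $\exp(-\sum_{\ell\geq1} J_\ell/2\ell)$. It is therefore enough to prove the claim for $\sum_\ell J_\ell/\ell$.

For $|s|<1$, and with $y_i:=x_{i+1}/x_i$ for $i\in\mathbb Z/m$, we have
\[
J_m=\int_{\mathbb T^m}\frac{P(x)}{\prod_i(1-qy_i)},\qquad P(x):=\prod_iG(x_i)\,s\,(x_i^{-1}-x_{i+1}).
\]
Here and below, only monomials of $P$ of total degree zero contribute. These have the form $y^{-\kappa}$ with $\kappa\in\mathbb Z^m$. Writing $|\kappa|=\sum_i\kappa_i$, the contribution of $y^{-\kappa}$ is
\[
\sum_{d\in\mathbb Z}q^{|\kappa|+md}\prod_i\mathbf 1_{\kappa_i+d\ge0}.
\]
This is a one-sided geometric series. Its rational continuation to $|q|>1$ is minus the complementary series:
\begin{equation}\label{cuts}
\sum_dq^{|\kappa|+md}\Bigl(\prod_i\mathbf 1_{\kappa_i+d\ge0}-1\Bigr)
=\sum_{\emptyset\ne I\subset\mathbb Z/m}\ \sum_dq^{|\kappa|+md}\prod_{i\in I}\bigl(-\mathbf 1_{\kappa_i+d<0}\bigr).
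\end{equation}

Cut the cycle $\mathbb Z/m$ after each $i\in I$, into arcs of lengths $k_1,\dots,k_\ell$. On arc $a$ set the variables equal to $(s^{k_a-1}z_a,\dots,s^{1-k_a}z_a)$ with $|z_a|=1$. Then $qy_i=1$ for $i\notin I$, while at the cuts $qy_i=s^{k_a+k_{a+1}}z_{a+1}/z_a$ has modulus greater than one. Expanding $(1-qy_i)^{-1}=-\sum_{e<0}(qy_i)^e$ shows that the term $I$ of \eqref{cuts} equals
\[
\int_{\mathbb T^\ell}y^{-\kappa}\prod_{i\in I}(1-qy_i)^{-1}.
\]
After summing over the monomials of $P$, this becomes the term $(k_1,\dots,k_\ell)$ of $J_\ell$ for $|s|>1$. Finally, a set $I$ of size $\ell$ with a marked element is the same as a point of $\mathbb Z/m$ together with a composition of $m$ into $\ell$ parts. This turns the weight $1/m$ into $1/\ell$, and proves the claim.

For $0<s<1$ and small $r_\nu$, Eq.~\eqref{orth} follows from Proposition \ref{known:prp}(iii). By the claim, its Taylor coefficients in the $r_\nu$ are identities between rational functions of $s$. For fixed $s$ both sides are holomorphic near $r_1=\dots=r_4=0$. Hence \eqref{orth} holds for each of our values of $q$ when the $r_\nu$ are sufficiently small.

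\subsection{Continuation in the boundary parameters}
Fix $q$ again. The walls $|r_\nu|\in|t|^{\mathbb Z}$ divide the parameter space into chambers. In each chamber the set of boundary states is constant, the generic points form a connected set, and $\mathcal I(F)$ is holomorphic on this set. To prove Proposition \ref{generic:prp} it remains to show that the functions $\mathcal I(F)$ of adjacent chambers continue each other analytically.

Extend $T$ multilinearly to formal sums of hooks. It is symmetric in its arguments. By \eqref{w}, the residue $\omega_{(\nu,i,j)}$ is a function of $i$ times a function of $j$. If two hooks with the same $\nu$ exchange their indices $i$, the multiset of entries is unchanged and $S$ changes sign. Thus, for each $\nu$, $T$ is alternating in the indices $i$, and likewise in the indices $j$. We assert that
\begin{equation}\label{exp}
q^{n(n-1)}\mathcal I(F)=\sum_{d\geq 0}\frac1{d!}\,T(\underbrace{\mathsf A,\dots,\mathsf A}_{d}),\qquad \mathsf A:=\sum_{(\nu,i,j)\ \text{admissible}}\varepsilon^i\,(\nu,i,j).
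\end{equation}
For $|q|<1$ this is clear, since all $j$ vanish. Let $q>1$. For each $\nu$, the hooks $h_a=(\nu,i_a,j_a)$, with increasing $i_a$ and increasing $j_a$, occur on the right with a minor of the coefficient matrix of $\mathsf A$ as their coefficient. This minor vanishes unless every $i_a$ obeys the second condition in \eqref{adm}, and then it is $\det[\mathbf 1_{|u_{h_a}|>|v_{h_{a'}}|}]$. Each row consists of zeros followed by ones, and the number of zeros weakly increases with $a$. The determinant is therefore $1$ if row $a$ has exactly $a-1$ zeros for every $a$, and $0$ otherwise. This is condition \eqref{chain}, so \eqref{exp} holds.

Now let $r=r_\nu$ cross the wall $|r|=|t|^{-g}$, $g\in\mathbb Z$, outwards. We cross at a point where $r^2\notin p^{\mathbb Z}$ and the other roots are generic. Put $\zeta:=rt^g\ne\pm1$. Consider $T(h_1,\dots,h_d)$ for hooks that are admissible before the crossing and have distinct ends $u_h$. Their ends $v_h$ lie inside the unit disc. In the variable $z$ of a string of length $k$, the only poles that meet the unit circle are $\zeta$, moving out, and $1/\zeta$, moving in. They are simple and do not depend on the other variables. By the symmetry $z\mapsto1/z$, the continuation replaces each $\frac12\int_{\mathbb T}$ by $\frac12\int_{\mathbb T}+\operatorname{Res}_{z=\zeta}z^{-1}$. The pole at $\zeta$ has one of two mutually exclusive origins.

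(a) \emph{It is a pole of $w_k$.} Then $g=i-j$ with $i+j+1=k$, and the residue turns the string into the hook $(\nu,i,j)$.

(b) \emph{It is a pole of $K(u,t^k/z)$}, where $(u,v)$ are the ends of one of the hooks $h=(\nu,i,j)$. Then $g=2i+1+k$, and at the pole the string has ends $(p^ku,1/u)$. Let $U'$ denote the remaining ends. From $K(1/u,\cdot)=1/K(u,\cdot)$ and the antisymmetry of $K$ we get
\[
\operatorname{Res}_{z=ut^k}\,z^{-1}S(u,v,t^kz,t^k/z,U')=-(u-u^{-1})\,S(p^ku,v,U').
\]
Moreover, $\omega_{(\nu,i,j)}\,(u-u^{-1})\,w_k(ut^k)=\omega_{(\nu,i+k,j)}$ by \eqref{w}. So the residue fuses the string and $h$ into $-(\nu,i+k,j)$.

The hooks produced in (a) and (b) have both ends inside the unit disc, so they create no further poles. Two strings of equal length cannot both give a residue, because $S$ vanishes when two ends coincide. Define a linear map $\Phi$ by
\[
\Phi(\nu,i,j):=(\nu,i,j)-(\nu,g-1-i,j)\qquad\text{if }g-1-2i\in\mathcal L,
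\]
and let $\Phi$ fix all other hooks. Let $\mathsf N$ be the sum of the hooks $(\nu,i,j)$ with $i-j=g$ and $i+j+1\in\mathcal L$. We have shown that $T(h_1,\dots,h_d)$ continues to
\[
\sum_{e\ge0}\frac1{e!}\,T(\Phi h_1,\dots,\Phi h_d,\underbrace{\mathsf N,\dots,\mathsf N}_e).
\]
This remains true if two of the $u_h$ coincide, since both expressions then vanish by alternation. Hence \eqref{exp} continues to the same expression with $\Phi\mathsf A+\mathsf N$ in place of $\mathsf A$. It remains to identify this with the sum $\mathsf A$ of the new chamber.

Let $|q|<1$. The condition of admissibility changes from $2i<g$ to $2i\le g$. The new term $(-1)^{g/2}(\nu,g/2,0)$ is supplied by $\mathsf N$ if $g=0$, and by $\Phi$ if $g$ is positive and even. For other $g$ nothing changes.

Let $q>1$. Before the crossing, admissibility means $i-j<g$ together with $i=0$ or $i\ge g-1$. After the crossing it means $i-j\le g$ together with $i=0$ or $i\ge g$. The hooks gained are exactly those in $\mathsf N$. Hooks are lost only if $g\ge2$, and they are the $(\nu,g-1,j)$ with $j\ge0$. On the other hand, $\Phi$ moves a hook only if $g\ge2i+2$, which for an admissible hook forces $i=0$. For $g\geq2$ all $(\nu,0,j)$ are admissible, so $\Phi$ subtracts exactly the lost hooks. This proves Proposition \ref{generic:prp}. \qed

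\section{Positivity and exceptional parameters}\label{appB}
We now deduce Proposition \ref{orth:prp}. When perturbing $b\in\mathcal D_n$, we keep real roots real and conjugate pairs conjugate. Generic points are dense among these perturbations. At generic points of $\mathcal D_n$, Propositions \ref{known:prp}(i) and \ref{generic:prp} give
\begin{equation}\label{pos}
\mathcal I(F\bar F)\ge0,\qquad \mathcal I(1)=1/\mathcal N(0,\dots,0),
\end{equation}
where $\bar F$ is obtained from $F$ by conjugating its coefficients.

Call a hook \emph{weakly admissible} if its length is at most $n$ and it satisfies \eqref{adm} with non-strict inequalities. Such a hook becomes admissible after a suitable, arbitrarily small change of $|r_\nu|$. If its root $r$ is real, inspection of \eqref{adm} shows the following.
\begin{itemize}
\item[($*$)] The product $(r^2p^{i+1};p)_i\,(r^2p^{-2j};p)_j\,(u_h-v_h)$ vanishes if and only if $h$ is not admissible. In that case $|u_h|,|v_h|<1$.
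\end{itemize}
We shall prove that at every point of $\mathcal D_n$ the weakly admissible hooks have three properties.
\begin{itemize}
\item[(P1)] Their roots are real.
\item[(P2)] No entry of a hook with index $\nu$ equals $r_{\nu'}^{\pm1}$ with $\nu'\ne\nu$.
\item[(P3)] If two hooks with different indices $\nu$ have total length at most $n$, then no end of one is the inverse of an end of the other.
\end{itemize}
Property (P2) implies that hooks $(\nu,i,j)$ and $(\nu',i',j')$ with $\nu\neq\nu'$ have no common end. Indeed, up to exchanging the hooks, a common end means $r_\nu p^i=r_{\nu'}p^{i'}$, $r_\nu p^{-j}=r_{\nu'}p^{-j'}$ or $r_\nu p^i=p^{j'}/r_{\nu'}$. In each case one hook contains the root of the other, or its inverse. At generic points (P2) and (P3) are automatic.

\smallskip
\emph{Step 1: (P1) holds.} After a perturbation we may assume that the point is generic. Suppose that some admissible hook of length at most $n$ has a nonreal root. Let $m$ be the least such length, and consider the $m$-particle system, using $\mathcal D_n\subset\mathcal D_m$. The channels whose hooks all have real roots are mapped by $y$ into a bounded subset of $\mathbb R^m$, because the multiset of the $x_j+x_j^{-1}$ is stable under conjugation. Every other channel is a single hook with a nonreal root. By genericity, these channels have nonzero masses and give distinct points $y$. Conjugation permutes these points without fixed points, so they are not real.

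Choose one of them, $y_0$, and a real linear form that separates them all. By Runge's theorem there are polynomials $F$ in this form that tend to a prescribed $\zeta\in\mathbb C$ at $y_0$, to $1$ at $\bar y_0$, and uniformly to $0$ on the rest of the support of $\mathcal I$. Let $M_0$ and $M_1$ be the masses at $y_0$ and $\bar y_0$. Then \eqref{pos} gives $M_0\zeta+M_1\bar\zeta\ge0$ for all $\zeta\in\mathbb C$. This forces $M_0=0$, a contradiction.

\smallskip
\emph{Step 2: (P1)--(P3) imply injectivity.} By telescoping, the $W$-orbit of $x=x_\alpha(\xi)$ determines the signed measure
\[
\sum_{j,\pm}\bigl(\delta_{tx_j^{\pm1}}-\delta_{1/(tx_j^{\pm1})}\bigr)=\sum_{u\in U}(\delta_u-\delta_{1/u}).
\]
The ends of the moving strings are distinct and lie in the unit disc, off the line $t\mathbb R$. The ends of the hooks, and their inverses, lie on this line. So the moving strings are determined.

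No two ends of $\beta$ are equal or mutually inverse, so the ends other than $\pm1$ are determined as well. Each of them determines its index $\nu$, by the consequence of (P2) noted above. An end $\pm1$ can occur only for $q>0$, and then it has the sign of $r_\nu$. Its presence is detected by the fact that each $\nu$ has an even number of ends. Finally, \eqref{chain} recovers the hooks from the ends.

\smallskip
\emph{Step 3: positivity at generic points.} By \eqref{pos} and the Stone-Weierstrass theorem, the compactly supported measure on $\mathbb R^n$ that represents $\mathcal I$ is positive. By Step 2, $\Delta_\alpha\ge0$ for every $\alpha$. Applying this to $|\beta|\le n$ particles gives
\begin{equation}\label{bound}
0\le\Delta_\beta\le1/\mathcal N(0^{|\beta|}).
\end{equation}
The right side is locally bounded on $\mathcal D_n$.

\smallskip
\emph{Step 4: (P2) and (P3) hold.} A failure of either property is a relation $r_{\nu'}^{\pm1}=r_\nu p^l$ between real roots. Suppose that (P2) fails for $h$. Move $r_\nu$ and $r_{\nu'}$ slightly, preserving the relation, so that $h$ becomes admissible. At the new point the denominator of $\Delta_{\{h\}}$ vanishes, while its numerator does not, by ($*$). Approaching this point by generic points contradicts \eqref{bound}.

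Suppose that (P3) fails for $h$ and $h'$. One of the two hooks has an end of modulus at least $1$, so it is admissible by ($*$). We can therefore preserve the relation and make both hooks admissible. The denominator of $\Delta_{\{h,h'\}}$ then vanishes, while its numerator does not, by ($*$) and (P2). This again contradicts \eqref{bound}.

\smallskip
\emph{Step 5: passage to the limit.} Approach $b\in\mathcal D_n$ by generic points along which the set of channels is constant. Let $\alpha=(\beta;k_1,\dots,k_\ell)$ be one of these channels. Its hooks are weakly admissible at $b$. The denominators in \eqref{Delta} that do not involve $\xi$ have nonzero limits, by (P2), (P3) and the observation following \eqref{chain}. The denominators that couple two moving strings are bounded away from zero.

For a moving string of length $k$ and centre $z$, the remaining denominators come in pairs $(1-\varrho z)(1-\varrho/z)$. Suppose that $|\varrho|\to1$. Then $\varrho=r_\nu t^m$ with $m\equiv k-1\pmod 2$. Either $|m|<k$, or $m=2i+1+k$ for a hook $(\nu,i,j)\in\beta$ with $|u_h|>1$. When $q>1$, the latter case forces $i=0$. For each $\nu$ there is at most one such pair, and at $b$ the following hook is weakly admissible:
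\[
\begin{cases}
(\nu,m/2,0)&\text{if }|q|<1,\\
(\nu,0,-m)&\text{if }q>1,\ m\le0,\\
(\nu,m-1,0)&\text{if }q>1,\ m\ge1 .
\end{cases}
\]
By (P1), $\varrho$ is real and tends to $\pm1$. Suppose that another index $\nu'$, with exponent $m'$, gave the same limit, and say $|m'|\le|m|$. Then $r_{\nu'}$ or its inverse would be an entry of the hook just displayed, contrary to (P2). So each of the limits $1$ and $-1$ occurs at most once.

The numerator of $w_k(z)K(t^kz,t^k/z)$ contains the factor $(z-z^{-1})^2$, and $|1\mp z|\le2|1-\varrho z|$ for $|z|=1$ and real $\varrho$ near $\pm1$. Hence the densities $\Delta_\alpha$ are uniformly bounded along the sequence. On $A_\alpha$ they converge pointwise to the expression \eqref{Delta} at $b$.

If $\beta$ is not a boundary state at $b$, then a hook has ceased to be admissible or two ends in \eqref{chain} have merged. The limit is then zero, by ($*$) or by \eqref{S}. If $\beta$ is a boundary state at $b$, the limit is nonnegative by Step 3. It is real analytic and not identically zero, by ($*$) and (P2), so it is positive almost everywhere. Every channel at $b$ occurs along the sequence, because \eqref{adm} and \eqref{chain} are open conditions. Dominated convergence now yields \eqref{orth} at $b$, and Step 2 yields the injectivity. This proves Proposition \ref{orth:prp}. \qed

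\end{document}
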